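\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mn}{\medskip\noindent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}

\title[Uniqueness in inverse semiclassical scattering]
{A Short Proof of Uniqueness in Inverse Semiclassical Scattering at Fixed Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nicoleau's uniqueness theorem for semiclassical
Schr\"odinger operators in dimension $n\geq3$. It states that two smooth
compactly supported potentials, lying below the energy $\lambda$ and satisfying
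a virial condition, are equal as soon as
$\liminf_{h\to0}\|S_1(\lambda,h)-S_2(\lambda,h)\|<2$.
The original proof relies on the lens rigidity theorem of
Stefanov--Uhlmann--Vasy, and through it on Melrose's scattering calculus.
We replace this input by a comparison with one explicit convolution operator.
No rigidity theorem and no pseudodifferential calculus are used. The only
result quoted, beyond textbook facts, concerns the direct problem: it is
Ingremeau's description of the scattering of a Gaussian state.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our aim is to give a simple proof that the semiclassical scattering matrix at
one energy determines a compactly supported potential satisfying a virial
condition. Consider
\[
H(h)=-\frac{h^2}{2}\Delta+V(x),\qquad V\in C_c^\infty(\R^n;\R),\qquad n\geq3,
\]
and fix $\lambda>0$. For each $\varphi\in C^\infty(\Sp^{n-1})$, the equation
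$(H(h)-\lambda)u=0$ has exactly one solution of the form
\begin{equation}\label{eq:S}
u(r\omega)=r^{-\frac{n-1}{2}}
\Bigl(e^{-i\sqrt{2\lambda}\,r/h}\varphi(-\omega)
+e^{-i\pi\frac{n-1}{2}}e^{i\sqrt{2\lambda}\,r/h}\varphi_+(\omega)\Bigr)
+O\bigl(r^{-\frac{n+1}{2}}\bigr),\qquad r\to\infty.
\end{equation}
The scattering matrix $S(\lambda,h):\varphi\mapsto\varphi_+$ extends to a
unitary operator on $L^2(\Sp^{n-1})$. As $h\to0$, it is governed by classical
mechanics. This was expressed through the scattering amplitude by Robert and
Tamura \cite{RT}, through Fourier integral operators by Alexandrova
\cite{Alexandrova}, and through Gaussian states by Ingremeau \cite{Ingremeau}.

\mn
Let us describe the classical objects. We assume that
\begin{equation}\label{eq:virial}
\lambda>\sup V,\qquad 2(\lambda-V(x))-x\cdot\nabla V(x)>0
\quad\text{for all }x\in\R^n.
\end{equation}
By a \emph{ray} of $V$ we mean a solution of $\ddot x=-\nabla V(x)$ with energy
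$\frac12|\dot x|^2+V(x)=\lambda$. Along a ray,
\begin{equation}\label{eq:convex}
\frac{d^2}{dt^2}\frac{|x|^2}{2}=2(\lambda-V)-x\cdot\nabla V\geq c_0>0.
\end{equation}
Hence every ray comes in along one oriented line and leaves along another. We
identify the oriented line $z+\R\omega$, where $|\omega|=1$ and
$z\perp\omega$, with the point $(\omega,z)\in T^*\Sp^{n-1}$. The
\emph{scattering map} $\kappa$ sends the incoming line to the outgoing one. It
is a diffeomorphism of $T^*\Sp^{n-1}$, equal to the identity for large $|z|$.

\mn
We shall prove the main theorem of Nicoleau \cite[Theorem~1.1]{Nicoleau}.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $\lambda>0$, and let $V_1,V_2\in C_c^\infty(\R^n;\R)$ both
satisfy \eqref{eq:virial}. If their scattering matrices satisfy
\begin{equation}\label{eq:hyp}
\liminf_{h\to0}\|S_1(\lambda,h)-S_2(\lambda,h)\|_{\mathcal B(L^2(\Sp^{n-1}))}<2,
\end{equation}
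then $V_1=V_2$.
\end{theorem}

\mn
As in \cite{Nicoleau}, the proof has two parts. The first shows that
\eqref{eq:hyp} forces $\kappa_1=\kappa_2$. Here we keep Nicoleau's use of
Ingremeau's theorem and his alternating sums, which he adapted from Halmos
\cite{Halmos}. He also invokes Newman's theorem on periodic transformations
\cite{Newman}. Since the maps are smooth, a few lines of Cartan--Bochner
averaging \cite{Bochner} can take its place.

\mn
The real difficulty is the second part, that $\kappa_1=\kappa_2$ implies
$V_1=V_2$. In \cite{Nicoleau} this is quoted from Stefanov, Uhlmann and Vasy
\cite{SUV}. They reduce it to a weighted ray transform by an identity of
Stefanov and Uhlmann \cite{SU}. They then invert that transform by the method of
Uhlmann and Vasy \cite{UV}, which involves an artificial boundary, a parametrix
in Melrose's scattering calculus, and layer stripping. Paternain, Salo, Uhlmann
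and Zhou \cite{PSUZ} extended the method to all invertible matrix weights. For
the linear problem, Vasy \cite{Vasy} found a more streamlined version. It is
based on a semiclassical calculus adapted to a foliation, which is combined with
the scattering calculus when there are conjugate points. The results announced
in the recent preprints \cite{TwoLocal,Surfaces} concern tensor tomography and
lens rigidity on surfaces, and rest on different ideas.

\mn
We prove the second part directly. Take a point of
$\supp\nabla(V_1-V_2)$ as far as possible from the origin, and magnify its
neighborhood parabolically. The rays which graze the support then look like
translates of fixed parabolas. After conjugation by an exponential, a Gaussian
average of the integrals over these parabolas is a convolution operator. Its
multiplier is positive and comparable to $\langle\zeta\rangle^{-1}$, where
$\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$. The true rays give a small
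perturbation of this operator, which we control by Plancherel's theorem and the
Sobolev embedding.

\mn
The exponential weight and the Gaussian average are due to Uhlmann and Vasy
\cite{UV}, and the scaling is that of Vasy \cite{Vasy}. Our contribution is the
observation that, for uniqueness, the coefficients can be frozen at a single
extreme point of the support. The calculus, the parametrix and the artificial
boundary then become unnecessary. We also need neither the Jacobi metric nor
travel times. We do not recover the stability estimates of \cite{SUV}, and we do
not discuss the results of \cite{Nicoleau} on radial potentials and on metrics.

\mn
Section~\ref{sec:kappa} contains the first part of the proof, and
Section~\ref{sec:potential} the second.

\section{Determination of the scattering map}\label{sec:kappa}

\subsection{Gaussian states}

Replacing $(h,V)$ by $(h/\sqrt{2\lambda},V/(2\lambda))$, we may suppose in this
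section that $\lambda=1/2$. Fix $\chi_0\in C^\infty(\R;[0,1])$, equal to $1$ on
$(-\infty,1/2]$ and to $0$ on $[3/4,\infty)$. A \emph{Gaussian state} at
$\rho=(\omega,z)$ is a family of functions of $\hat x\in\Sp^{n-1}$ of the form
\[
h^{-\frac{n-1}{4}}\chi_0\Bigl(\frac{|\hat x-\omega|}{h^{1/3}}\Bigr)
Q\Bigl(\frac{\hat x-\omega}{\sqrt h}\Bigr)
e^{-\frac ih z\cdot\hat x}\,
e^{-\frac1{2h}(\hat x-\omega)\cdot\Gamma(\hat x-\omega)}.
\]
Here $Q$ is a polynomial and $\Gamma$ is a complex symmetric matrix with
$\operatorname{Re}\Gamma>0$, both independent of $h$. Such a family is bounded
in $L^2$. With this normalization, the direct result that we quote is the
following.

\begin{theorem}[Ingremeau {\cite[Theorem~1]{Ingremeau}}]\label{thm:Ing}
Let $V\in C_c^\infty(\R^n;\R)$ be non-trapping at energy $1/2$, and let
$\varphi$ be a Gaussian state at $\rho$. There are $\alpha\in\R$ and Gaussian
states $\varphi_0,\varphi_1,\dots$ at $\kappa(\rho)$ such that, for every $N$,
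\[
S(\tfrac12,h)\varphi=e^{i\alpha/h}\sum_{j=0}^Nh^{j/2}\varphi_j
+O\bigl(h^{\frac{N+1}2-\frac{n-1}4}\bigr)\quad\text{uniformly on }\Sp^{n-1}.
\]
\end{theorem}

\noindent
In \cite{Ingremeau}, $z$ may be any point of the line $\rho$. This only changes
$\alpha$ and $\operatorname{Im}\Gamma$, because
$\omega\cdot\hat x=1-\frac12|\hat x-\omega|^2$.

\mn
Let $\mathcal G_\rho$ consist of the families $(u_h)$ which are, up to $o(1)$
in $L^2$, finite linear combinations of Gaussian states at $\rho$ with
coefficients bounded in $h$. It contains a family of unit vectors: normalize the
state with $Q=1$ and $\Gamma=I$.

\begin{lemma}\label{lem:Gauss}
Assume \eqref{eq:virial}. Then
$S^{\pm1}\mathcal G_\rho\subset\mathcal G_{\kappa^{\pm1}(\rho)}$. Moreover, if
$u\in\mathcal G_\rho$, $u'\in\mathcal G_{\rho'}$ and $\rho\neq\rho'$, then
$\langle u_h,u'_h\rangle\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
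The inclusion for $S$ follows from Theorem~\ref{thm:Ing} and unitarity. Put
$J\varphi(\hat x)=\overline{\varphi(-\hat x)}$ and
$\iota(\omega,z)=(-\omega,z)$, so that
$J\mathcal G_\rho=\mathcal G_{\iota(\rho)}$. Conjugating \eqref{eq:S} gives
$S^{-1}=JSJ$, and reversing time gives $\kappa^{-1}=\iota\kappa\iota$. This
yields the inclusion for $S^{-1}$.

It remains to consider two Gaussian states at distinct points $(\omega,z)$ and
$(\omega',z')$. If $\omega\neq\omega'$, their supports are eventually disjoint.
Otherwise write $\hat x=\sqrt h\,\eta+\sqrt{1-h|\eta|^2}\,\omega$ with
$\eta\perp\omega$. The scalar product becomes
$\int e^{i(z'-z)\cdot\eta/\sqrt h}F_h(\eta)\,d\eta$, where $F_h$ converges in
$L^1(\omega^\perp)$ by dominated convergence. It tends to $0$ by the
Riemann--Lebesgue lemma.
\end{proof}

\subsection{The threshold 2}

\begin{proposition}\label{prop:kappa}
Under the assumptions of Theorem~\ref{thm:main}, $\kappa_1=\kappa_2$.
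\end{proposition}

\begin{proof}
Put $U=S_1^{-1}S_2$ and $\kappa=\kappa_1^{-1}\kappa_2$. We let $h\to0$ along a
sequence on which $\|I-U\|\leq c<2$. As $U$ is unitary,
\begin{equation}\label{eq:gap}
\|(I+U)v\|^2=4\|v\|^2-\|(I-U)v\|^2\geq(4-c^2)\|v\|^2 .
\end{equation}

\mn
\textit{Step 1: The map $\kappa$ has finite order.}
Suppose that $\rho,\kappa(\rho),\dots,\kappa^{N-1}(\rho)$ are distinct. Take
$u\in\mathcal G_\rho$ with $\|u_h\|=1$, and set $v=\sum_{j=0}^{N-1}(-U)^ju$. By
Lemma~\ref{lem:Gauss}, $U^ju\in\mathcal G_{\kappa^j(\rho)}$ and
$\|v\|^2\to N$. On the other hand, $(I+U)v=u-(-U)^Nu$ has norm at most $2$. So
\eqref{eq:gap} gives $N\leq4/(4-c^2)$. All points are therefore periodic, with
bounded periods, and $\kappa^m=\id$ for some $m\geq1$.

\mn
\textit{Step 2: Averaging.}
Let $\mathcal O$ be the interior of the set of fixed points of $\kappa$. It
contains every $(\omega,z)$ with $|z|$ large. If
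$\rho\in\overline{\mathcal O}$, then $\kappa(\rho)=\rho$ and $d\kappa(\rho)=I$
by continuity. In a chart around $\rho$, the map
$F=\id+\kappa+\dots+\kappa^{m-1}$ satisfies $F\circ\kappa=F$ and
$dF(\rho)=mI$. It is thus injective near $\rho$, so $\kappa=\id$ near $\rho$.
Hence $\mathcal O$ is closed. Since $T^*\Sp^{n-1}$ is connected, $\kappa=\id$.
\end{proof}

\section{From classical scattering to the potential}\label{sec:potential}

\subsection{Reduction to a weighted ray transform}

Let $\Pi_\omega$ be the orthogonal projection onto $\omega^\perp$. In terms of
the Euclidean arc length $\ell$, the position and direction of a ray solve the
following system on $\R^n\times\Sp^{n-1}$:
\begin{equation}\label{eq:ray}
\frac{dx}{d\ell}=\omega,\qquad \frac{d\omega}{d\ell}=\Pi_\omega\nabla a(x),
\qquad\text{where } a=\tfrac12\log(\lambda-V).
\end{equation}
The next lemma is a variant of the identity of \cite{SU}. Using a first
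integral in place of the flow spares us any comparison of travel times.

\begin{lemma}\label{lem:identity}
Let $V_1,V_2$ satisfy \eqref{eq:virial}, assume $\kappa_1=\kappa_2$, and put
$E=\nabla(a_1-a_2)$. There is a smooth $(2n+1)\times n$ matrix $M(x,\omega)$,
everywhere of rank $n$, such that along every ray of $V_1$
\begin{equation}\label{eq:transform}
\int_\R M(x(\ell),\omega(\ell))\,E(x(\ell))\,d\ell=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $G(x,\omega)\in T^*\Sp^{n-1}\subset\R^{2n}$ be the incoming line of the ray
of $V_2$ through $(x,\omega)$. It is invariant under the flow \eqref{eq:ray} of
$V_2$. Near any point far enough in the past of a ray, it equals
$(\omega,\Pi_\omega x)$. Hence $G$ is smooth, and the kernel of $dG$ is spanned
by the generator of that flow. This generator has a nonzero $x$-component, so
$d_\omega G$ is injective on $\omega^\perp$. Therefore
\[
M(x,\omega)e=\bigl(d_\omega G(x,\omega)\,\Pi_\omega e,\ \omega\cdot e\bigr),
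\qquad e\in\R^n,
\]
defines a matrix of rank $n$.

Subtracting the two systems \eqref{eq:ray}, we see that along a ray of $V_1$
\[
\frac{d}{d\ell}\bigl(G,\ a_1-a_2\bigr)=ME .
\]
If $\rho$ is the incoming line of this ray, then $(G,a_1-a_2)$ equals
$(\rho,0)$ for $\ell\ll0$. It equals
$(\kappa_2^{-1}\kappa_1(\rho),0)=(\rho,0)$ for $\ell\gg0$. This proves
\eqref{eq:transform}.
\end{proof}

\subsection{A convolution estimate}

We write points of $\R^n$ as $(y,s)\in\R^{n-1}\times\R$. Let $Z$ be a closed
ball centered at $0$ in $\R^{n+1}$. Let $k(w;t,\theta,q)$ be a smooth
$n\times n$ matrix on $Z\times\R\times\Sp^{n-2}\times\R$ such that, for all
$\alpha$ and $j$,
\begin{equation}\label{eq:kernel}
|\partial_w^\alpha\partial_t^jk|\leq C_{\alpha,j}\,e^{-(t^2+q^2)/9},
\qquad k(0;t,\theta,q)=e^{-(t^2+q^2)/2}I .
\end{equation}
To each value of the parameter $w\in Z$ corresponds a convolution operator
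\begin{equation}\label{eq:T}
T_wu(y,s)=\int k(w;t,\theta,q)\,u(y+t\theta,s+tq)\,dt\,d\theta\,dq .
\end{equation}

\begin{lemma}\label{lem:model}
Let $n\geq3$. There are $C>0$ and $\delta\in(0,1)$, with $\delta$ smaller than
the radius of $Z$, such that for all $u\in C_c^\infty(\R^n;\R^n)$
\[
\|u\|_{H^{-1}}\leq C\|T_0u\|_{L^2},\qquad
\Bigl\|\sup_{|w|\leq\delta}|T_wu-T_0u|\Bigr\|_{L^2}\leq\frac12\|T_0u\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\zeta=(\eta,\sigma)$ be dual to $(y,s)$. The Fourier multiplier of $T_w$ is
\[
m_w(\zeta)=\int k(w;t,\theta,q)\,e^{it(\theta\cdot\eta+q\sigma)}\,dt\,d\theta\,dq .
\]
For $w=0$ it is scalar, and the Gaussian integrals in $t$ and $q$ give
\[
m_0(\zeta)=\frac{2\pi}{\langle\sigma\rangle}\int_{\Sp^{n-2}}
\exp\Bigl(-\frac{(\theta\cdot\eta)^2}{2\langle\sigma\rangle^2}\Bigr)d\theta .
\]
Because $n\geq3$, the band
$\{\theta\in\Sp^{n-2}:|\theta\cdot\eta|\leq\langle\sigma\rangle\}$ has measure
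at least $c\langle\sigma\rangle/\langle\zeta\rangle$. Thus
$m_0(\zeta)\geq c'\langle\zeta\rangle^{-1}$, which is the first inequality.

For an upper bound, integrate by parts twice in $t$. Then set
$\nu=(\theta,q)/\langle q\rangle\in\Sp^{n-1}$, so that
$d\nu=\langle q\rangle^{-n}d\theta\,dq$. Uniformly in $w\in Z$,
\begin{equation}\label{eq:upper}
|\partial_w^\alpha m_w(\zeta)|
\leq C_\alpha\int\frac{\langle q\rangle^{-n}\,d\theta\,dq}
{\langle\theta\cdot\eta+q\sigma\rangle^{2}}
\leq C_\alpha\int_{\Sp^{n-1}}\frac{d\nu}{\langle\nu\cdot\zeta\rangle^{2}}
\leq\frac{C_\alpha'}{\langle\zeta\rangle}.
\end{equation}
As in the classical proof of $L^2$ bounds for variable coefficients, we handle
the supremum by a Sobolev embedding in the parameter. At each point $(y,s)$, the
mean value theorem and $H^{n+2}(Z)\subset C^1(Z)$ give
\[
\sup_{|w|\leq\delta}|T_wu-T_0u|^2
\leq C\delta^2\sum_{|\alpha|\leq n+2}\int_Z|\partial_w^\alpha T_wu|^2\,dw,
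\]
with $C$ independent of $\delta$. By Plancherel's theorem and
\eqref{eq:upper}, the integral of the right side over $(y,s)$ is at most
$C'\delta^2\|u\|_{H^{-1}}^2\leq C''\delta^2\|T_0u\|_{L^2}^2$. It remains to take
$\delta$ small.
\end{proof}

\subsection{Uniqueness from the ray transform}

The following statement is essentially a case of the results of \cite{PSUZ}. We
derive it from Lemma~\ref{lem:model}.

\begin{proposition}\label{prop:injective}
Let $n\geq3$, let $V$ satisfy \eqref{eq:virial}, and let $M(x,\omega)$ be a
smooth real matrix with $n$ columns, everywhere of rank $n$. If
$E\in C_c^\infty(\R^n;\R^n)$ satisfies \eqref{eq:transform} along every ray of
$V$, then $E=0$.
\end{proposition}

\begin{proof}
Suppose that $E\neq0$. Let $x_0$ be a point of $\supp E$ of maximal norm $r>0$,
and choose the axes so that $x_0=re_n$.

\mn
\textit{Step 1: Localization near $x_0$.}
By \eqref{eq:virial}, the number $\beta=1+x_0\cdot\nabla a(x_0)$ is positive.
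Near $x_0$ we use the coordinates $X=(y,s)$ given by
\[
y=(x_1,\dots,x_{n-1}),\qquad s=\frac2\beta\bigl(|x|^2-r^2\bigr)-|y|^2 .
\]
Let $f\in C_c^\infty(\R^n;\R^n)$ be $E$, viewed as a function of $X$ and
multiplied by a cutoff equal to $1$ near $0$. Then
\begin{equation}\label{eq:support}
0\in\supp f\subset\{s\leq-|y|^2\}.
\end{equation}

For $\vartheta\in\Sp^{n-2}$ and small $(X,p)\in\R^n\times\R$, let
$\gamma(\tau)$ be the ray with $\gamma(0)=X$ and $\gamma'(0)=(\vartheta,p)$ in
these coordinates, where $\tau$ is a constant multiple of $\ell$. When
$(X,p)=0$, we have $\tau=\ell$ and the ray is orthogonal to $x_0$ at $\tau=0$.
There $(|x|^2)''=2\beta$ by \eqref{eq:ray}, and $(|y|^2)''=2$. So, for every
$\vartheta$,
\begin{equation}\label{eq:parabola}
s(\gamma(\tau))=\tau^2+O(\tau^3)\qquad\text{when }(X,p)=0 .
\end{equation}

Let $M_\tau$ be the value of $M$ along $\gamma$, and put
$W=(M_0^{\mathsf T}M_0)^{-1}M_0^{\mathsf T}M_\tau$. This matrix is smooth in
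$(X,\tau,\vartheta,p)$ and equals $I$ at $\tau=0$. Let
$\chi\in C_c^\infty(\R)$ have small support and equal $1$ on an interval
$[-\tau_0,\tau_0]$, $\tau_0>0$. We claim that, for $(X,p)$ close enough to $0$
and all $\vartheta$,
\begin{equation}\label{eq:local}
\int\chi(\tau)\,W f(\gamma(\tau))\,d\tau=0 .
\end{equation}
Indeed, if $(X,p)=0$, then \eqref{eq:convex} gives $|x|>r$ and
$\pm x\cdot\omega>0$ at $\tau=\pm\tau_0$. These inequalities persist for small
$(X,p)$, uniformly in $\vartheta$. By \eqref{eq:convex} again, the ray then
avoids $\supp E$ for $|\tau|\geq\tau_0$. So \eqref{eq:local} follows from
\eqref{eq:transform}.

\mn
\textit{Step 2: A Gaussian average.}
We describe $\gamma(\tau)$ by the chord joining it to $X$, a standard change of
variables for ray transforms (see \cite{FSU,UV}). Write
$\gamma(\tau)=X+\tau(v',v_n)$, where $(v',v_n)$ is smooth and equals
$(\vartheta,p)$ at $\tau=0$. Then
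\[
\gamma(\tau)=X+t(\theta,q),\qquad\text{with}\quad
t=\tau|v'|,\quad\theta=\frac{v'}{|v'|},\quad q=\frac{v_n}{|v'|}.
\]
The map $(X,\tau,\vartheta,p)\mapsto(X,t,\theta,q)$ is the identity on
$\{\tau=0\}$, and $\partial t/\partial\tau=1$ there. Its Jacobian is therefore
$1$ on $\{\tau=0\}$, and it is a diffeomorphism on a neighborhood $\mathcal U$
of the compact set $\{X=0,\ \tau=p=0\}$. Since $q-p$ vanishes at $t=0$, we have
\[
p=q-bt
\]
for a smooth function $b(X,t,\theta,q)$. By \eqref{eq:parabola}, $b=1$ when
$(X,t,q)=0$. We shrink $\mathcal U$ so that $|b-1|\leq1/4$ on it.

Now fix $\chi$ with sufficiently small support. Then fix $\delta_0>0$ and
$\chi_1\in C_c^\infty(\R)$, equal to $1$ near $0$, so that for
$|X|\leq\delta_0$ and $p\in\supp\chi_1$ the identity \eqref{eq:local} holds and
involves only points of $\mathcal U$. For $\varepsilon>0$, multiply
\eqref{eq:local} by $\chi_1(p)e^{-p^2/(2\varepsilon^2)}$, integrate in
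$(\vartheta,p)$, and change variables. We obtain
\begin{equation}\label{eq:average}
\int A(X,t,\theta,q)\,e^{-(q-bt)^2/(2\varepsilon^2)}
f\bigl(X+t(\theta,q)\bigr)\,dt\,d\theta\,dq=0,\qquad|X|\leq\delta_0 .
\end{equation}
Here $A$ is $\chi\chi_1W$ times the Jacobian, extended by zero. It is smooth,
compactly supported, independent of $\varepsilon$, and equal to $I$ when
$(X,t,q)=0$.

\mn
\textit{Step 3: Parabolic scaling.}
Set
\[
u_\varepsilon(y,s)=e^sf(\varepsilon y,\varepsilon^2s).
\]
In \eqref{eq:average}, take $X=(\varepsilon y,\varepsilon^2s)$ and replace
$(t,q)$ by $(\varepsilon t,\varepsilon q)$. The factor $f$ becomes
$e^{-s-tq}u_\varepsilon(y+t\theta,s+tq)$. In the notation \eqref{eq:T}, with
$Z=\{|w|\leq\delta_0\}$, we find that
\begin{equation}\label{eq:zero}
T_wu_\varepsilon(y,s)=0\qquad\text{whenever }
w=(\varepsilon y,\varepsilon^2s,\varepsilon)\in Z .
\end{equation}
The kernel is
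\[
k(X,\varepsilon;t,\theta,q)
=A\,\exp\Bigl(-\frac{q^2+b^2t^2}{2}-(1-b)tq\Bigr),
\]
where $A$ and $b$ are evaluated at $(X,\varepsilon t,\theta,\varepsilon q)$.
This formula is smooth in $w=(X,\varepsilon)$ on all of $Z$, including
$\varepsilon\leq0$, and gives $e^{-(t^2+q^2)/2}I$ at $w=0$. Since
$|b-1|\leq1/4$ on $\supp A$, the exponent is at most $-(t^2+q^2)/8$ there.
Derivatives only produce factors of polynomial growth in $(t,q)$. Thus
\eqref{eq:kernel} holds, and Lemma~\ref{lem:model} applies.

\mn
\textit{Step 4: Exponential smallness.}
Let $\delta$ be given by Lemma~\ref{lem:model}, and let
$0<\varepsilon\leq\delta/2$. The constants below do not depend on
$\varepsilon$. Put
\[
\Lambda(y,s)=|y|^2+|s|,\qquad D=\{\Lambda\leq\delta^2/(2\varepsilon^2)\}.
\]
For $(y,s)\in D$, the parameter in \eqref{eq:zero} satisfies
$|w|^2\leq\varepsilon^2\Lambda+\varepsilon^2\leq\delta^2$. Hence
$|T_0u_\varepsilon|\leq\sup_{|w|\leq\delta}|T_wu_\varepsilon-T_0u_\varepsilon|$
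on $D$. Lemma~\ref{lem:model} gives
$\|T_0u_\varepsilon\|_{L^2(D)}\leq\frac12\|T_0u_\varepsilon\|_{L^2}$, and then
\begin{equation}\label{eq:absorb}
\|u_\varepsilon\|_{H^{-1}}\leq C\|T_0u_\varepsilon\|_{L^2}
\leq2C\|T_0u_\varepsilon\|_{L^2(\R^n\setminus D)} .
\end{equation}

By \eqref{eq:support}, $s\leq-\Lambda/2$ on $\supp u_\varepsilon$. In
particular $|u_\varepsilon|\leq Ce^{-\Lambda/5}$. We also have
\[
\Lambda(y,s)\leq2\Lambda(y+t\theta,s+tq)+\tfrac52(t^2+q^2).
\]
So $|u_\varepsilon(y+t\theta,s+tq)|\leq Ce^{-\Lambda(y,s)/10}e^{(t^2+q^2)/4}$,
and integration against $e^{-(t^2+q^2)/2}$ gives
$|T_0u_\varepsilon|\leq Ce^{-\Lambda/10}$. Since $e^{-\Lambda/20}\in L^2$,
\eqref{eq:absorb} yields
\[
\|u_\varepsilon\|_{H^{-1}}\leq Ce^{-2c/\varepsilon^2},\qquad c=\delta^2/80 .
\]

Finally, let $\psi\in C_c^\infty(\{s>-c\})$ and
$\psi_\varepsilon(y,s)=\varepsilon^{n+1}e^{-s}\psi(\varepsilon y,\varepsilon^2s)$.
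Then $\|\psi_\varepsilon\|_{H^1}\leq C_\psi e^{c/\varepsilon^2}$, so
\[
\Bigl|\int f\psi\Bigr|=\Bigl|\int u_\varepsilon\psi_\varepsilon\Bigr|
\leq C'_\psi e^{-c/\varepsilon^2}\longrightarrow0
\qquad\text{as }\varepsilon\to0 .
\]
Thus $f=0$ on $\{s>-c\}$, which contradicts $0\in\supp f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:kappa} gives $\kappa_1=\kappa_2$. By
Lemma~\ref{lem:identity} and Proposition~\ref{prop:injective} with $V=V_1$, we
get $\nabla(a_1-a_2)=0$. Since $a_1-a_2$ has compact support, $a_1=a_2$, that
is, $V_1=V_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexandrova}
I.~Alexandrova, \emph{Structure of the semi-classical amplitude for general
scattering relations}, Comm. Partial Differential Equations \textbf{30} (2005),
1505--1535.

\bibitem{Bochner}
S.~Bochner, \emph{Compact groups of differentiable transformations}, Ann. of
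Math. \textbf{46} (1945), 372--381.

\bibitem{FSU}
B.~Frigyik, P.~Stefanov and G.~Uhlmann, \emph{The X-ray transform for a generic
family of curves and weights}, J. Geom. Anal. \textbf{18} (2008), 89--108.

\bibitem{Halmos}
P.~R. Halmos, \emph{A Hilbert Space Problem Book}, 2nd ed., Springer, 1982.

\bibitem{Ingremeau}
M.~Ingremeau, \emph{The semi-classical scattering matrix from the point of view
of Gaussian states}, Methods Appl. Anal. \textbf{25} (2018); arXiv:1612.06783.

\bibitem{Newman}
M.~H.~A. Newman, \emph{A theorem on periodic transformations of spaces}, Quart.
J. Math. \textbf{2} (1931), 1--8.

\bibitem{Nicoleau}
F.~Nicoleau, \emph{Inverse semiclassical scattering at fixed energy},
arXiv:2609.02175.

\bibitem{PSUZ}
G.~P. Paternain, M.~Salo, G.~Uhlmann and H.~Zhou, \emph{The geodesic X-ray
transform with matrix weights}, Amer. J. Math. \textbf{141} (2019), 1707--1750.

\bibitem{RT}
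D.~Robert and H.~Tamura, \emph{Asymptotic behavior of scattering amplitudes in
semi-classical and low energy limits}, Ann. Inst. Fourier \textbf{39} (1989),
155--192.

\bibitem{SU}
P.~Stefanov and G.~Uhlmann, \emph{Rigidity for metrics with the same lengths of
geodesics}, Math. Res. Lett. \textbf{5} (1998), 83--96.

\bibitem{SUV}
P.~Stefanov, G.~Uhlmann and A.~Vasy, \emph{Boundary rigidity with partial
data}, J. Amer. Math. Soc. \textbf{29} (2016), 299--332.

\bibitem{UV}
G.~Uhlmann and A.~Vasy, \emph{The inverse problem for the local geodesic ray
transform}, Invent. Math. \textbf{205} (2016), 83--120.

\bibitem{Vasy}
A.~Vasy, \emph{A semiclassical approach to geometric X-ray transforms in the
presence of convexity}, arXiv:2012.14307.

\bibitem{TwoLocal}
\emph{Tensor tomography from two local theorems}, preprint, arXiv:2612.35865.

\bibitem{Surfaces}
\emph{Local and global lens rigidity and tensor tomography on Riemannian
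surfaces}, preprint, arXiv:2612.40316.

\end{thebibliography}

\end{document}
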